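\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\profppf}{\mathrm{profppf}}
\newcommand{\perar}{\mathrm{perar}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Pro}{\mathrm{P}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\var}{\;\cdot\;}
\newcommand{\Sub}{\mathcal{P}}
\newcommand{\Cbar}{\overline{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ab}{Ab}

\title[Derived pullback via posets of subfields]
	{Derived pullback of pro-algebraic groups via posets of subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

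\begin{document}

\begin{abstract}
	We give a short proof of Suzuki's theorem that
	a commutative pro-algebraic group with finitely many components is
	the derived pullback, to the pro-fppf site, of its restriction to perfect fields.
	The proof does not use Mac Lane's resolution or its splitting homotopy.
	It needs only one generic translation
	and the fact that comparable maps of posets are homotopic.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Aim of the paper}

The main theorem of Suzuki's paper \cite{Suz21} says that
a commutative pro-algebraic group $G$ with finitely many components
can be reconstructed, in the derived sense, from its points with values in perfect fields.
It allows one to put geometric structures on arithmetic cohomology groups
by computing over fields only.
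In \cite[Theorem 1.2]{Suz21} it is applied to restate
the local duality for abelian varieties of \cite{Suz20},
and the resulting formalism has since been used
for two-dimensional local rings \cite{Suz2D} and higher local fields \cite{Gal25}.

The only earlier proof known to us is the one in \cite[Sections 4--6]{Suz21},
which adapts \cite[Section 3]{Suz22}.
It starts from Mac Lane's resolution $M(G)$ \cite{ML57},
a bar construction on a quotient $Q(G)$ of the cubical complex $Q'(G)$.
Sections of $G$ and $G^{2}$ are moved into general position.
This is then extended in turn to $\Z[G]$, $Q'(G)$, $Q(G)$ and $M(G)$,
in a way compatible with the Eilenberg--Mac Lane splitting homotopy.
That homotopy is needed because these functors are not additive in $G$.

We use instead a complex that is additive in $G$.
For formal reasons, the obstruction to the theorem over a scheme $X$ is
the homology of the poset of perfect subfields $F \subset \Order(X)$
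with coefficients in $G(X) / G(F)$.
A cycle has finitely many coefficients, which form a point $f \in G^{r}(X)$.
On a covering of $X$, we write
	\begin{equation} \label{eq: translation}
		f = (f + t) - t
	\end{equation}
with $t$ generic.
This expresses the cycle as a difference of two cycles.
Each of the two has all its coefficients defined over a single field,
and is therefore a boundary.

The decomposition \eqref{eq: translation} is not new.
Writing a point as a sum of two generic points is classical, going back to Weil's birational group laws,
and applying this to a whole lattice of sections over a pro-fppf covering is Suzuki's idea
(\cite[Section 3.6]{Suz22}, \cite[Section 6]{Suz21}).
The homotopy between comparable maps of posets is also standard (\cite[1.3]{Qui78}).
Our contribution is the passage to the poset of subfields,
where these two elementary facts suffice in all degrees at once.
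No result of \cite{Suz21} is used.
We do not repeat the deduction of the duality statement of \cite{Suz21} from the main theorem,
which needs no change.

\subsection{Main theorem}

Fix a perfect field $k$ of characteristic $p > 0$.
All groups are commutative.
Two sites are involved.
The first, $\Spec k^{\perar}_{\et}$, consists of
the spectra of finite products of perfect fields over $k$, with the \'etale topology.
The second, $\Spec k^{\perf'}_{\profppf}$, has as its underlying category $k^{\perf'}$
all perfect $k$-schemes that are quasi-compact and quasi-separated.
Its coverings are the finite jointly surjective families of morphisms
\emph{flat of profinite presentation}.
Here $Y \to X$ is so called if $Y$ is a filtered inverse limit, with affine transition morphisms,
of perfections of flat $X$-schemes of finite presentation.
The inclusion of categories preserves coverings and base changes of coverings,
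so it gives a premorphism of sites
	\[
		h \colon \Spec k^{\perf'}_{\profppf} \to \Spec k^{\perar}_{\et},
	\]
denoted by $\acute{h}$ in \cite{Suz21}.
On abelian sheaves, $h_{\ast}$ is restriction, and it has a left adjoint $h^{\ast}$.
As for any premorphism of sites,
$L h^{\ast}$ exists and is left adjoint to $R h_{\ast}$
(\cite[Section 2.1 and Lemma 3.7.2]{Suz22}).

Write $\Pro' \Alg / k$ for the category of filtered inverse limits, with affine transition morphisms,
of perfections of algebraic groups over $k$.
Write $\Pro'_{\fc} \Alg / k$ for the full subcategory of those with finite \'etale component group.
These are group schemes, and we identify them with the pro-fppf sheaves they represent.
Following \cite[Definition 3.14]{Suz21},
let $\mathcal{E}_{k} \supset \Pro'_{\fc} \Alg / k$ be the full subcategory of
pro-fppf sheaves $G$ that fit in an exact sequence
	\begin{equation} \label{eq: extension}
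		0 \to G' \to G \to G'' \to 0,
	\end{equation}
with $G'$ a filtered direct limit of objects of $\Pro'_{\fc} \Alg / k$,
with $G''$ an \'etale group scheme,
and with $G \to G''$ surjective for the \'etale topology.
We prove \cite[Theorem 1.1]{Suz21} in its general form
\cite[Theorem 3.15 and Proposition 7.1]{Suz21}:

\begin{Thm}[$=$ Theorem \ref{thm: derived pullback}, Proposition \ref{prop: fully faithful}]
	\label{thm: main}
	Let $G \in \mathcal{E}_{k}$, for instance $G \in \Pro'_{\fc} \Alg / k$.
	Then the counit $h^{\ast} h_{\ast} G \to G$ is an isomorphism,
	and $L_{n} h^{\ast} (h_{\ast} G) = 0$ for all $n \ge 1$.
	Moreover, $h_{\ast} \colon \mathcal{E}_{k} \to \Ab(k^{\perar}_{\et})$ is fully faithful.
\end{Thm}

Section \ref{sec: subfields} translates the statement into homology of posets.
Section \ref{sec: carriers} gives the homotopy,
Section \ref{sec: translation} constructs $t$,
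and Section \ref{sec: proof} combines the two.

\begin{Notation}
	We work in a universe in which both sites are small,
	and write $\Ab(k^{\perar}_{\et})$ and $\Ab(k^{\perf'}_{\profppf})$ for their categories of abelian sheaves.
	The free abelian (pre)sheaf on an object $U$ is $\Z[U]$.
	We put $\Order(X) = \Gamma(X, \Order_{X})$ and denote the residue field at $x \in X$ by $\kappa(x)$.
	Products of schemes are over $k$, and $X_{F} = X \times \Spec F$.
	The empty scheme is covered by the empty family, so it does not affect sheafification;
	a presheaf described only on non-empty schemes is given the value $0$ there.
\end{Notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derived pullback and posets of subfields}
\label{sec: subfields}

We begin with the usual chain complex of a category with coefficients.

\begin{Def} \mbox{}
	\begin{enumerate}
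		\item
			For a small category $I$ and a functor $A \colon I \to \Ab$, let $C(I, A)$ be the complex with
				\[
					C_{n}(I, A) = \bigoplus_{i_{0} \to \dots \to i_{n}} A(i_{0}),
				\]
			identity arrows being allowed.
			We write $[i_{0}, \dots, i_{n}; a]$ for the element $a$ of the indicated summand.
			Its boundary is the alternating sum of the symbols obtained by omitting one $i_{j}$,
			where $a$ is mapped to $A(i_{1})$ when $j = 0$.
		\item
			For non-empty $X \in k^{\perf'}$,
			let $\Sub(X)$ be the set of perfect subfields of $\Order(X)$ containing $k$,
			ordered by inclusion.
	\end{enumerate}
\end{Def}

The complex $C(I, A)$ computes the left derived functors of the colimit over $I$
(\cite[\S 1]{Qui73}),
so an equivalence of categories induces a quasi-isomorphism.
If $I$ has a final object $i$, then $C(I, A)$ is a resolution of $A(i)$.
If $I$ has an initial object and $A$ is constant, then it is a resolution of $A$.

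The poset $\Sub(X)$ has least element $k$.
It is closed under intersection, since $p$-th roots in $\Order(X)$ are unique.
Each $F \in \Sub(X)$ comes with a morphism $X \to \Spec F$.
A morphism $Y \to X$ of non-empty schemes induces a map $\Sub(X) \to \Sub(Y)$,
sending a field to its isomorphic image.

The next proposition is the bar formula for a derived Kan extension.

\begin{Prop} \label{prop: bar formula}
	For $A \in \Ab(k^{\perar}_{\et})$,
	the object $L h^{\ast} A$ is represented by the sheafification of
	$X \mapsto C(\Sub(X), A)$.
	If $A = h_{\ast} G$ for a sheaf $G$,
	then the natural morphism $L h^{\ast} h_{\ast} G \to G$ is induced by
	the augmentation $[F; g] \mapsto g|_{X}$.
\end{Prop}

\begin{proof}
	First consider a sheaf $N = \bigoplus_{\alpha} M_{\alpha} \otimes \Z[U_{\alpha}]$
	on $\Spec k^{\perar}_{\et}$, where the $M_{\alpha}$ are abelian groups.
	By adjunction, $h^{\ast} N$ is given by the same formula on the pro-fppf site.
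	We claim that $L_{n} h^{\ast} N = 0$ for $n \ge 1$.
	If $J$ is an injective pro-fppf sheaf,
	then $h_{\ast} J$ has no higher \v{C}ech cohomology for any covering, hence no higher cohomology.
	If the $M_{\alpha}$ are free, then
	$\Hom(L_{n} h^{\ast} N, J) = \Ext^{n}(N, h_{\ast} J)$
	is a product of groups $H^{n}(U_{\alpha}, h_{\ast} J) = 0$, which proves the claim in this case.
	In general, take two-term free resolutions of the $M_{\alpha}$.
	They give a resolution of $N$ that stays exact after applying $h^{\ast}$,
	because $\Z[U_{\alpha}]$ is torsion-free on both sites.
	The claim follows.
	
	Let $\mathcal{F}(X)$ be the category of perfect fields $F / k$
	equipped with a $k$-morphism $X \to \Spec F$,
	and put $B(X) = C(\mathcal{F}(X), A)$.
	As a presheaf,
		\[
			B_{n} = \bigoplus_{F_{0} \to \dots \to F_{n}} A(F_{0}) \otimes \Z[\Spec F_{n}],
		\]
	the sum being over chains of perfect fields over $k$.
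	If $X = \Spec F$, then $\mathcal{F}(X)$ has a final object, so $B(X)$ resolves $A(F)$.
	Such $X$ cover every object of $\Spec k^{\perar}_{\et}$.
	Hence the sheafification of $B$ on this site resolves $A$.
	By the claim, the sheafification of $B$ on the pro-fppf site represents $L h^{\ast} A$.
	When $A = h_{\ast} G$, the morphism to $G$ is evaluation on each $G(F) \otimes \Z[\Spec F]$.
	
	Finally, if $X$ is non-empty, every homomorphism from a field to $\Order(X)$ is injective.
	Taking images is thus an equivalence $\mathcal{F}(X) \to \Sub(X)$.
	It gives a quasi-isomorphism $B(X) \to C(\Sub(X), A)$,
	functorial in $X$ and compatible with the augmentations.
\end{proof}

In the rest of this section and in the next, $G$ is a perfect group scheme over $k$.
The coefficients $G(F)$ are then subgroups of a single group:

\begin{Prop} \label{prop: intersection}
	For $E, F \in \Sub(X)$, the map $G(F) \to G(X)$ is injective,
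	and $G(E) \cap G(F) = G(E \cap F)$ in $G(X)$.
\end{Prop}

\begin{proof}
	Suppose that $g \in G(X)$ comes from some member of $\Sub(X)$.
	Then its image is a single point $y \in G$,
	and $g$ factors uniquely through the monomorphism $\Spec \kappa(y) \to G$.
	This gives an embedding $\kappa(y) \to \Order(X)$.
	For any $F \in \Sub(X)$, a preimage of $g$ in $G(F)$ is the same as
	a factorization of this embedding through $F$.
	There is at most one, and there is one exactly when $F$ contains the image of $\kappa(y)$.
\end{proof}

\begin{Def}
	For non-empty $X \in k^{\perf'}$, put
		\[
			\Cbar(X) = C \bigl( \Sub(X), G(X) / G(\var) \bigr).
		\]
\end{Def}

\begin{Prop} \label{prop: cone}
	The sheafification of $\Cbar$ is a cone of $L h^{\ast} h_{\ast} G \to G$.
\end{Prop}

\begin{proof}
	By Proposition \ref{prop: intersection}, we have an exact sequence
		\[
			0 \to C \bigl( \Sub(X), G(\var) \bigr) \to C \bigl( \Sub(X), G(X) \bigr) \to \Cbar(X) \to 0.
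		\]
	The middle term resolves $G(X)$, since $\Sub(X)$ has a least element.
	Now apply Proposition \ref{prop: bar formula}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Carriers}
\label{sec: carriers}

Fix a poset $I$, an abelian group $L$
and subgroups $L_{i} \subset L$ for $i \in I$ with $L_{i} \subset L_{j}$ whenever $i \le j$.
Fix also a non-empty $Y \in k^{\perf'}$.
To map $C(I, L / L_{\bullet})$ to $\Cbar(Y)$, we have to choose coefficients and fields.

\begin{Def}
	A \emph{carrier} of a homomorphism $u \colon L \to G(Y)$ is
	an order-preserving map $\theta \colon I \to \Sub(Y)$
	such that $u(L_{i}) \subset G(\theta i)$ for all $i$.
	It defines a chain map
		\[
				c(u, \theta) \colon C(I, L / L_{\bullet}) \to \Cbar(Y),
			\quad
				[i_{0}, \dots, i_{n}; a] \mapsto [\theta i_{0}, \dots, \theta i_{n}; u(a)].
		\]
\end{Def}

The homomorphisms with a given carrier $\theta$ form a group,
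on which $c(u, \theta)$ is additive in $u$.
On homology, the choice of fields is irrelevant:

\begin{Prop} \label{prop: carriers}
	If $\theta$ and $\theta'$ are carriers of $u$,
	then $c(u, \theta)$ and $c(u, \theta')$ are homotopic.
	In particular, if $u(L) \subset G(E)$ for some $E \in \Sub(Y)$,
	then $c(u, \theta)$ is null-homotopic for every carrier $\theta$ of $u$.
\end{Prop}

\begin{proof}
	By Proposition \ref{prop: intersection},
	the map $i \mapsto \theta i \cap \theta' i$ is also a carrier of $u$.
	So we may assume that $\theta i \subset \theta' i$ for all $i$.
	The prism operator
		\[
				s[i_{0}, \dots, i_{n}; a]
			=
				\sum_{j = 0}^{n} (-1)^{j}
				[\theta i_{0}, \dots, \theta i_{j}, \theta' i_{j}, \dots, \theta' i_{n}; u(a)]
		\]
	is well-defined because $u(L_{i_{0}}) \subset G(\theta i_{0})$.
	The usual cancellation gives $\partial s + s \partial = c(u, \theta') - c(u, \theta)$,
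	since the coefficient of every term is the class of the same element $u(a)$.
	
	If $u(L) \subset G(E)$, then the constant map $\theta'$ with value $E$ is a carrier of $u$,
	and $c(u, \theta') = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic translation}
\label{sec: translation}

The finiteness of the component group enters only through the following condition.

\begin{Def}
	A perfect group scheme over $k$ is \emph{admissible}
	if its identity component is open and belongs to $\Pro' \Alg / k$.
\end{Def}

Objects of $\Pro'_{\fc} \Alg / k$ and \'etale group schemes are admissible,
and so are finite products of admissible groups.
Recall that a group scheme over a field is separated
and that its identity component is geometrically irreducible
(\cite[Tags 047L and 0B7R]{Sta}).
The covering below is cut out by generic points, as in \cite[Proposition 6.3]{Suz21}.

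\begin{Prop} \label{prop: translation}
	Let $T$ be admissible, $X \in k^{\perf'}$ non-empty and $I \subset \Sub(X)$ finite.
	Let $f \in T(X)$ have image in a single connected component $Z$ of $T$.
	Then there exist a pro-fppf covering $Y \to X$, a section $t \in T(Y)$
	and an order-preserving map $\theta \colon I \to \Sub(Y)$ such that:
	\begin{enumerate}
		\item \label{item: common carrier}
			for each $F \in I$, the field $\theta F$ contains the image of $F$, and $t \in T(\theta F)$;
		\item \label{item: one field}
			$f|_{Y} + t \in T(E)$ for some $E \in \Sub(Y)$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	Let $H$ be the identity component of $T$.
	For a perfect field $F / k$, the scheme $H_{F}$ is perfect and irreducible,
	hence integral with perfect function field $F(H)$.
	For $y \in T(F)$, the morphism
		\[
			\tau_{y} \colon H_{F} \to T, \quad s \mapsto y + s
		\]
	is open, being an open immersion into $T_{F}$ followed by the projection to $T$.
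	So every point of $T$ has an irreducible open neighborhood,
	and the connected components of $T$ are open and integral.
	Being open, $\tau_{y}$ sends the generic point of $H_{F}$
	to the generic point of the component containing $y$.
	
	Consider the finitely many morphisms
		\[
				q_{F} \colon X \times H \to H_{F} \quad (F \in I),
			\qquad
				q \colon X \times H \to Z,
		\]
	where $q_{F}$ is induced by $X \to \Spec F$ and $q(x, s) = f(x) + s$.
	Pull back the generic point of the target along each of them,
	and let $Y$ be the intersection (the fiber product over $X \times H$) of the results.
	Let $t \colon Y \to H \subset T$ be the projection.
	
	The morphism $q_{F}$ restricts to $Y \to \Spec F(H)$.
	Define $\theta F$ to be the image of $F(H)$ in $\Order(Y)$.
	Then (\ref{item: common carrier}) holds.
	If $F \subset F'$, then $q_{F}$ is the composite of $q_{F'}$ and the surjection $H_{F'} \to H_{F}$,
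	so $\theta F \subset \theta F'$.
	Since $f|_{Y} + t = q|_{Y}$,
	assertion (\ref{item: one field}) holds with $E$ the image of the function field of $Z$.
	
	It remains to see that $Y \to X$ is a covering.
	On the fiber $H_{\kappa(x)}$ of $X \times H$ over $x \in X$,
	the morphism $q_{F}$ is the surjection $H_{\kappa(x)} \to H_{F}$, and $q$ is $\tau_{f(x)}$.
	Hence the generic point of this fiber lies in $Y$, and $Y \to X$ is surjective.
	
	The generic point of a separated integral scheme is the intersection of its non-empty affine opens,
	whose inclusions are affine morphisms.
	So $Y$ is a filtered intersection of opens $W \subset X \times H$ with affine inclusions;
	in particular $Y \in k^{\perf'}$.
	Write $H = \varprojlim H_{\lambda}$ as in the definition of $\Pro' \Alg / k$.
	Each $W$ is the inverse image of an open $V \subset X \times H_{\lambda}$ with affine inclusion,
	for some $\lambda$ (\cite[8.2.11 and 8.10.5]{EGA}).
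	Thus $Y$ is the limit of all such $V$ containing the image of $Y$, with $\lambda$ varying.
	This system is filtered with affine transition morphisms.
	Each $V$ is the perfection of a quasi-compact open in the product of $X$ with an algebraic group,
	and such an open is flat of finite presentation over $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the derived pullback theorem}
\label{sec: proof}

We can now carry out the argument sketched around \eqref{eq: translation}.

\begin{Prop} \label{prop: admissible case}
	If $G$ is admissible, then $L h^{\ast} h_{\ast} G \to G$ is an isomorphism.
\end{Prop}

\begin{proof}
	Let $X \in k^{\perf'}$ be non-empty, let $n \ge 0$, and let
		\[
			z = \sum_{j = 1}^{r} [F_{j 0}, \dots, F_{j n}; g_{j}] \in \Cbar_{n}(X),
			\qquad g_{j} \in G(X),
		\]
	be a cycle.
	By Proposition \ref{prop: cone}, it suffices to show that $z$ becomes a boundary on a covering of $X$.
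	Put $L = \Z^{r}$ and $T = G^{r}$.
	We view sections of $T$ as homomorphisms from $L$ to sections of $G$.
	Put $f = (g_{1}, \dots, g_{r}) \in T(X)$.
	The components of $T$ are open, as we saw in the proof of Proposition \ref{prop: translation}.
	After passing to the members of a finite open and closed partition of $X$,
	we may therefore assume that $f$ has image in one component.
	
	Let $I \subset \Sub(X)$ consist of $k$ and all the fields $F_{j m}$.
	For $F \in I$, put $L_{F} = f^{-1}(G(F)) \subset L$.
	The maps $L / L_{F} \to G(X) / G(F)$ induced by $f$ are injective,
	so they identify $C(I, L / L_{\bullet})$ with a subcomplex of $\Cbar(X)$.
	This subcomplex contains $z$, since $g_{j} \in f(L)$.
	Hence $z$ comes from a \emph{cycle} $w \in C_{n}(I, L / L_{\bullet})$.
	
	Take $Y$, $t$, $\theta$ and $E$ as in Proposition \ref{prop: translation},
	and write $f$ for $f|_{Y}$.
	The natural map $\iota \colon I \to \Sub(Y)$ is a carrier of $f$,
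	and $z|_{Y} = c(f, \iota)(w)$.
	By Proposition \ref{prop: translation} (\ref{item: common carrier}),
	$\theta$ is a carrier of both $f$ and $t$, hence of $f + t$.
	By Proposition \ref{prop: carriers}, the cycle $z|_{Y}$ is homologous to
		\[
			c(f, \theta)(w) = c(f + t, \theta)(w) - c(t, \theta)(w).
		\]
	But $(f + t)(L) \subset G(E)$ and $t(L) \subset G(\theta k)$.
	So both terms on the right are boundaries, again by Proposition \ref{prop: carriers}.
\end{proof}

This covers $\Pro'_{\fc} \Alg / k$ and \'etale groups.
The rest of Theorem \ref{thm: main} follows formally, in the same way as in \cite{Suz21}.

\begin{Thm} \label{thm: derived pullback}
	For every $G \in \mathcal{E}_{k}$, the morphism $L h^{\ast} h_{\ast} G \to G$ is an isomorphism.
\end{Thm}

\begin{proof}
	Take a sequence \eqref{eq: extension},
	and write $G' = \varinjlim G_{\lambda}$ with $G_{\lambda} \in \Pro'_{\fc} \Alg / k$.
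	Proposition \ref{prop: admissible case} gives the result for $G''$ and for each $G_{\lambda}$.
	Since coverings are finite, $G'(X) = \varinjlim G_{\lambda}(X)$ for all $X \in k^{\perf'}$.
	Hence the augmented complex of Proposition \ref{prop: bar formula} for $G'$ is
	the filtered direct limit of those for the $G_{\lambda}$, and the result holds for $G'$.
	Since $G \to G''$ is surjective for the \'etale topology,
	\eqref{eq: extension} stays exact after applying $h_{\ast}$.
	The five lemma now gives the result for $G$.
\end{proof}

\begin{Prop} \label{prop: fully faithful}
	The functor $h_{\ast} \colon \mathcal{E}_{k} \to \Ab(k^{\perar}_{\et})$ is fully faithful.
	In particular, so is the Yoneda functor $\Pro'_{\fc} \Alg / k \to \Ab(k^{\perar}_{\et})$.
\end{Prop}

\begin{proof}
	For $G_{1}, G_{2} \in \mathcal{E}_{k}$, adjunction and Theorem \ref{thm: derived pullback} give
		\[
				\Hom(h_{\ast} G_{1}, h_{\ast} G_{2})
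			\cong
				\Hom(h^{\ast} h_{\ast} G_{1}, G_{2})
			\cong
				\Hom(G_{1}, G_{2}).
			\qedhere
		\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
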